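\documentclass[reqno,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\gp}{\mathsf{GP}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\sg}{\mathsf{SG}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{definition}{section}

\begin{document}
\title{Energy as an Exact Limit of ``Graph Paper'' Trace Norms}
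\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strichartz showed that the energy of a function on the plane, the Sierpinski
gasket or the Sierpinski carpet is comparable to the supremum of Sobolev norms
of its traces on finer and finer graph paper. We prove that on all three spaces
the squared norms converge to a constant multiple of the energy. On the two
fractals we obtain the corresponding identity for the $p$-energy, for every
$1<p<\infty$. It comes from a limit theorem for the distribution of blow-ups,
which also gives the convergence of the Kusuoka--Zhou discrete energies and an
exact Bourgain--Brezis--Mironescu formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The energy of a function can be estimated from its values on a family of lines.
Let $\gp_\delta$ be the square grid of mesh $\delta$ in the plane. Strichartz
\cite[Theorem 4.1]{S} proved that $\int|\nabla F|^2$ is bounded above and below
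by multiples of the supremum over $n$ of the squared $H^{1/2}(\gp_{m^n})$ norms
of the traces of $F$, and that any consistent family of traces with bounded
norms comes from a function of finite energy. Using the trace theorems of
Jonsson \cite{J} and Hino and Kumagai \cite{HK}, he did the same for the
Sierpinski gasket $\sg$ and the Sierpinski carpet $\SC$. After the planar
theorem he pointed out that two-sided estimates leave open whether the norms
have a limit.

We show that the limit exists on all three spaces, and that it recovers the
energy exactly. In the plane its square is $5\int|\nabla F|^2$. Our main result,
Theorem \ref{thm:main}, concerns the fractals. Let $\cE$ be the self-similar
$p$-energy on $\sg$ or $\SC$, for any $1<p<\infty$, and let $T_nF$ be the trace
of $F$ on the union $G_n$ of the boundaries of the cells of level $n$. Then
\begin{equation}\label{eq:intro}
  \lim_{n\to\infty}\|T_nF\|_{W^{\beta,p}(G_n)}^p=\kappa\,\cE(F)
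\end{equation}
for every $F$ of finite energy, with $0<\kappa<\infty$ independent of $F$.
Conversely, a function on $\bigcup G_n$ whose norms are bounded along some
subsequence is the trace of a unique function of finite energy. This includes
the values of $p$ for which functions of finite energy on $\SC$ may be
discontinuous.

The planar identity is elementary, because a smooth function is nearly linear on
small squares. On a fractal we have to understand instead the blow-ups of $F$,
that is, its restrictions to small cells, rescaled to have unit energy. We prove
(Theorem \ref{thm:mix}) that if a cell of level $n$ is chosen with probability
proportional to its energy, then up to sign and symmetry the blow-up converges
in distribution, in the energy norm, to a law that does not depend on $F$.
Besides (\ref{eq:intro}), this shows that the discrete energies of Kusuoka and
Zhou \cite{KZ} converge along the full sequence, and it gives a formula of
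Bourgain--Brezis--Mironescu type \cite{BBM} with an equality. As far as we know,
only two-sided bounds were available for these quantities on $\SC$, even for
$p=2$; see \cite{MS,Sh}.

The closest earlier results are uniqueness theorems. The symmetric Dirichlet
form on $\SC$ is unique by Barlow, Bass, Kumagai and Teplyaev \cite{BBKT}. Cao,
Chen and Qiu \cite{CCQ} weakened the symmetry hypothesis and deduced the Mosco
convergence of anisotropic forms on the pre-carpets. Recently Yang \cite{Y}
proved that the self-similar $p$-energy on $\SC$ is unique for every $p$, by
showing that it has index one and obeys a zero-one law. This identifies the
fixed points of the renormalization operator on energies. To get
(\ref{eq:intro}) we must show that its iterates converge, and that they do so on
functionals that are not local. We follow Yang's outline, with two additions:
compactness of blow-ups in the energy norm, and a zero-one law for sets that may
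change from one scale to the next. Proposition \ref{prop:rank} is the index one
property, which on $\SC$ is due to Yang, and to Hino \cite{H1} for $p=2$; we give
a proof that serves for both fractals. On $\sg$ with $p=2$, where the harmonic
functions form a finite dimensional space, the ergodic theory of energy measures
goes back to Kusuoka \cite{Ku}, and limiting distributions over cells were
studied in \cite{BHS,H2}.

Section \ref{sec:2} defines the norms, and section \ref{sec:3} treats the plane.
In section \ref{sec:4} we extend the trace characterization on the fractals to
all $p$. Section \ref{sec:5} studies blow-ups, and section \ref{sec:6} proves
the limit theorems. Throughout, $1<p<\infty$, $p'=p/(p-1)$, and $c$ is a positive
constant that may change from line to line.

\section{Metric Graphs}\label{sec:2}

Each of our graphs $G$ is a union of segments of a common length $\delta$, with
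at most four meeting at a vertex. An edge $e$ is parameterized by arc length.
For $\beta>0$ put
\[
  [f]_e^p=\int_0^\delta\!\!\int_0^\delta
     \frac{|f(e(x))-f(e(y))|^p}{|x-y|^{1+\beta p}}\,dxdy,\qquad
  [f]_{e,e'}^p=\int_0^\delta\frac{|f(e(x))-f(e'(x))|^p}{x^{\beta p}}\,dx,
\]
where in the second expression $e\ne e'$ and $e(0)=e'(0)$.

\begin{definition}\label{dfn:norm}
If $\beta p\le1$, let
$\|f\|_{W^{\beta,p}(G)}^p=\sum_e[f]_e^p+\sum_{\{e,e'\}}[f]_{e,e'}^p$, the second
sum running over unordered pairs of edges with a common vertex. If $\beta p>1$,
let $\|f\|_{W^{\beta,p}(G)}^p=\sum_e[f]_e^p$ for continuous $f$, and let the norm
be infinite if $f$ has no continuous version.
\end{definition}

For $p=2$ these are the norms (2.1) and (5.6) of \cite{S}.

\begin{lemma}\label{lem:vertex}
If $f$ has finite norm, there is a function $a$ on the vertices with
\[
  \sum_e\Big(|a(e(\delta))-a(e(0))|^p+\frac1\delta\int_e|f-a(e(0))|^p\Big)
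  \le c\,\delta^{\beta p-1}\|f\|_{W^{\beta,p}(G)}^p .
\]
\end{lemma}
\begin{proof}
Let $f_e$ be the mean of $f$ on $e$. Jensen's inequality gives
$\delta^{-1}\int_e|f-f_e|^p\le\delta^{\beta p-1}[f]_e^p$ and
$|f_e-f_{e'}|^p\le\delta^{\beta p-1}[f]_{e,e'}^p$. If $\beta p>1$ we replace the
second estimate by the Sobolev inequality
$\sup_e|f-f_e|^p\le c\,\delta^{\beta p-1}[f]_e^p$ and continuity at the common
vertex. In both cases we may take $a(z)=f_e$ for any one edge $e$ at $z$.
\end{proof}

\section{The graph paper identity in the plane}\label{sec:3}

Here $\beta=1-1/p$, and $\dot W^{1,p}$ is the space of locally integrable $F$ on
$\dR^2$ with $\nabla F\in L^p$. Write $T_\delta F$ for the trace on
$\gp_\delta$. Define $\Psi(a,b)=|a|^p+|b|^p$ if $p>2$, and
\[
  \Psi(a,b)=(1+2^{p-1})(|a|^p+|b|^p)+|a+b|^p+|a-b|^p\qquad\text{if }p\le2 .
\]

\begin{theorem}\label{thm:plane}
a) If $F\in\dot W^{1,p}$ then
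\begin{equation}\label{eq:plane}
  \lim_{\delta\to0}\|T_\delta F\|_{W^{\beta,p}(\gp_\delta)}^p
  =\int_{\dR^2}\Psi(\nabla F)\,dxdy .
\end{equation}
In particular, for $p=2$ the limit is $5\int|\nabla F|^2$.

b) Let $m\ge2$ be an integer, and let $f$ be a function on
$\bigcup_{n\in\dZ}\gp_{m^n}$ with
\[
  \liminf_{n\to-\infty}\|f\|_{W^{\beta,p}(\gp_{m^n})}<\infty .
\]
Then there is a unique $F\in\dot W^{1,p}$ whose trace on each $\gp_{m^n}$ is $f$.
\end{theorem}
\begin{proof}
a) Gagliardo's theorem \cite{G}, with the Poincar\'e inequality, gives for a
square $S$
\[
  \int_{\partial S}\int_{\partial S}\frac{|F(z)-F(z')|^p}{|z-z'|^p}
  \le c\int_S|\nabla F|^p ,
\]
and $c$ is independent of the size of $S$ by dilation. The left side controls
$[F]_e^p$ for each side. It also controls $[F]_{e,e'}^p$ for adjacent sides: compare
$F(e(x))$ and $F(e'(x))$ with $F(e(y))$ and average over $x/2<y<x$. Two collinear
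edges at a vertex are compared through a perpendicular one. Summing over the
squares,
\[
  \|T_\delta F\|_{W^{\beta,p}(\gp_\delta)}^p\le c\int|\nabla F|^p
  \qquad\text{for all }\delta .
\]
Both sides of (\ref{eq:plane}) are $p$-th powers of seminorms, and $C_c^\infty$
is dense in $\dot W^{1,p}$ modulo constants, so we may assume $F\in C_c^\infty$.

For the linear function $ax+by$, a horizontal and a vertical edge together
contribute $\delta^2(|a|^p+|b|^p)$. The six pairs of edges at a vertex contribute
\[
  \tfrac12\delta^2\big(|2a|^p+|2b|^p+2|a+b|^p+2|a-b|^p\big).
\]
By Taylor's formula the terms attached to a vertex $z$ thus add up to
$\delta^2\Psi(\nabla F(z))+O(\delta^3)$. Only $O(\delta^{-2})$ vertices
contribute, so we obtain a Riemann sum for the right side of (\ref{eq:plane}).

b) Take a sequence of meshes $\delta=m^n\to0$ along which the norms are bounded,
and let $F^\delta$ interpolate bilinearly the vertex values of Lemma
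\ref{lem:vertex}. Then $\int|\nabla F^\delta|^p$ is bounded, and
$\int_{\gp_\delta}|F^\delta-f|^p=O(\delta^{p-1})$. So a subsequence converges
weakly in $W^{1,p}$ of every bounded square to some $F\in\dot W^{1,p}$. The trace
on a fixed edge is a bounded linear map into $L^p$, hence weakly continuous, so
the trace of $F$ is $f$. If all traces of $F$ vanish, the Poincar\'e inequality
on each square gives $\int|F|^p\le c\,m^{np}\int|\nabla F|^p$ for all $n$, so
$F=0$.
\end{proof}

The explicit formula (2.12) in \cite{S} leaves out two of the four right angles
at each vertex. For that equivalent norm the same computation gives the limit
$\int(3|\nabla F|^2+(F_x-F_y)^2)$. Note also that $\Psi$ is not rotation
invariant when $p\ne2$, so in the plane the limit then remembers the direction
of the grid. On the fractals we will always get a multiple of the energy.

\section{Traces on fractals}\label{sec:4}

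Let $K$ be $\sg$ or $\SC$. It is the union of $N$ images $\Phi_i(K)$ under
homotheties of ratio $1/L$, where $(N,L)=(3,2)$ or $(8,3)$. Let $\partial K$ be
the boundary of the unit triangle or square, $V_0$ its set of corners, $\cG$ its
symmetry group, and $\mu$ the self-similar probability measure with equal
weights. For a word $w$ of length $|w|=n$ we have the $n$-cell $K_w=\Phi_w(K)$,
and we write
\[
  F_w=F\circ\Phi_w,\qquad \bar F=\int F\,d\mu,\qquad \bar F_w=\int F_w\,d\mu .
\]
The graph paper is $G_n=\bigcup_{|w|=n}\Phi_w(\partial K)$, with edges of length
$L^{-n}$. For words of equal length, $v\sim w$ means $K_v\cap K_w\ne\emptyset$.
All that we need to know about the energy is the following.

\begin{proposition}[\cite{HPS,CGQ,KS,MS}]\label{prop:known}
There are $\rho>0$, a space $\cF\subset L^p(\mu)$ containing the constants, and a
seminorm $\|F\|=\cE(F)^{1/p}$ on $\cF$ with these properties.

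a) $X=\cF/\dR$ is a separable uniformly convex Banach space, and
$\|F-\bar F\|_{L^p}\le c\|F\|$.

b) $\cC=\cF\cap C(K)$ is dense in $X$ and in $C(K)$. A continuous $F$ belongs to
$\cF$ if all the $F_i$ do.

c) If $F\in\cF$ and $g\in\cG$, then $F_i$ and $F\circ g$ are in $\cF$, with
$\cE(F)=\rho\sum_i\cE(F_i)$ and $\cE(F\circ g)=\cE(F)$.

d) If $U^1,\dots,U^d\in\cF$ and $|F(z)-F(z')|\le\sum_j|U^j(z)-U^j(z')|$ for all
$z,z'$, then $F\in\cF$ and $\|F\|\le c_d\sum_j\|U^j\|$.

e) On $\sg$ we have $\rho>1$.
\end{proposition}

On $\SC$, a)--c) are in \cite[Theorem 1.1]{MS}, and d) is immediate from the
equivalence with a Korevaar--Schoen norm \cite[Theorem 1.4]{MS}. On $\sg$ the
energy was constructed in \cite{HPS,CGQ}. It is comparable to the supremum of the
renormalized graph energies on the vertices, which gives d), and it can be chosen
to satisfy Clarkson's inequalities \cite{KS}. Averaging over $\cG$ makes it
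symmetric. For $p=2$ we may take the Dirichlet forms used in \cite{S}.

Since $X$ is reflexive, a bounded sequence in $X$ that converges in $L^p$ also
converges weakly in $X$. We often combine this with the weak lower semicontinuity
of bounded seminorms.

We first need a way to interpolate. Call $\eta=(\eta_q)_{q\in V_0}\subset\cC$ a
\emph{frame} if $\sum\eta_q=1$, $\eta_{gq}\circ g=\eta_q$ for $g\in\cG$, and
$\eta_q$ vanishes at the other corners (on $\sg$) or on the two sides that miss
$q$ (on $\SC$). Let $Y_0,Y_1$ be the two bottom corners of $\sg$, or the left and
right sides of $\SC$. Any $u\in\cC$ with
\begin{equation}\label{eq:u}
  0\le u\le1,\qquad u|_{Y_0}=0,\qquad u|_{Y_1}=1
\end{equation}
produces a frame, whose members are fixed polynomials in the functions
$u\circ g$. On $\sg$ put $\tilde\eta_q=\prod_{g:\,gq\in Y_1}u\circ g$ and
$\eta_q=\tilde\eta_q+\frac13(1-\sum_{q'}\tilde\eta_{q'})$. On $\SC$ put
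\[
  \tilde u(x,y)=\tfrac14\big(u(x,y)+u(x,1-y)+2-u(1-x,y)-u(1-x,1-y)\big),
\]
let $\eta_{(1,1)}(x,y)=\tilde u(x,y)\tilde u(y,x)$, and define the others by
symmetry. By b) and d) such a $u$ exists. We fix one frame, but note that the
constants below depend only on bounds for $\|\eta_q\|$ and $\sup|\eta_q|$.

For a function $a$ on the vertices of $G_n$, define $I_na$ by
$(I_na)_w=\sum_qa(\Phi_wq)\eta_q$. The pieces fit together continuously, so
$I_na\in\cC$. For any seminorm $S$ that vanishes on constants,
\begin{equation}\label{eq:interp}
  S((I_na)_w)\le c\,\max_qS(\eta_q)\,\osc_{\Phi_wV_0}a .
\end{equation}
The interpolants of a coordinate function converge to it uniformly and have
energy $O((N\rho L^{-p})^n)$. By a) this cannot tend to zero. Hence
\begin{equation}\label{eq:rho}
  N\rho\ge L^p,\qquad\text{and so}\qquad \rho>L^{p-2}>1/L .
\end{equation}
From now on $\beta>0$ is defined by $L^{\beta p-1}=\rho$, that is,
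$\beta=\frac1p+\frac{\log\rho}{p\log L}$.

\begin{lemma}\label{lem:measure}
Suppose $b\rho>1$ and $\lambda$ is a measure on $K$ with
$\lambda(K_w)\le b^{-|w|}$ for all $w$. Then
$\|F-\bar F\|_{L^p(\lambda)}\le c_b\|F\|$ for $F\in\cC$.
\end{lemma}
\begin{proof}
Assign an address to each point in a Borel way, and write $F-\bar F$ as the
telescoping sum of the means over the corresponding cells. Since
$|\bar F_{wi}-\bar F_w|\le c\|F_w\|$, the $n$-th term has $L^p(\lambda)$ norm at
most $c(b^{-n}\sum_{|w|=n}\|F_w\|^p)^{1/p}=c(b\rho)^{-n/p}\|F\|$.
\end{proof}

By (\ref{eq:rho}) this applies to length measure on a side. So the restriction
map extends by density to a bounded trace map $T_n:\cF\to L^p(G_n)$. If $\rho>1$,
equivalently $\beta p>1$, the lemma applies to point masses, so $\cF=\cC$ and
$\osc F\le c\|F\|$.

Call a union of $n$-cells \emph{linked} if it is connected through common
vertices (on $\sg$) or common sides (on $\SC$). The cells containing a given
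vertex are always linked. If $R$ is a linked union of boundedly many cells, with
mean value $a_R$, then comparing neighbors through their common trace gives, for
each cell $K_w\subset R$,
\begin{equation}\label{eq:linked}
  \|F_w-a_R\|_{L^p(\mu)}+\|F_w-a_R\|_{L^p(\partial K)}
  \le c\sum_{K_v\subset R}\|F_v\| .
\end{equation}
Let $P_nF=I_na$, where $a(z)$ is the average of $\bar F_v$ over the $n$-cells
containing $z$. By (\ref{eq:linked}) we have
$\osc_{\Phi_wV_0}a\le c\sum_{v\sim w}\|F_v\|$, and therefore
\begin{equation}\label{eq:P}
  \|P_nF\|\le c\|F\|,\qquad \|P_nF-F\|_{L^p}\le c(N\rho)^{-n/p}\|F\| .
\end{equation}
In particular $P_nF\to F$ weakly in $X$.

\begin{theorem}\label{thm:trace}
a) $\|T_nF\|_{W^{\beta,p}(G_n)}^p\le c\,\cE(F)$ for all $n$ and $F\in\cF$. More
precisely, each term of the norm is at most $c\rho^n\sum\cE(F_v)$, summed over
the $n$-cells containing the edge, or the vertex, to which the term belongs.

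b) If $f$ is a function on $\bigcup G_n$ and
$A=\liminf\|f\|_{W^{\beta,p}(G_n)}^p$ is finite, then there is a unique
$F\in\cF$ with $T_nF=f$ on $G_n$ for all $n$, and $\cE(F)\le cA$.
\end{theorem}
\begin{proof}
a) By density and Fatou's lemma we may take $F\in\cC$. Under $\Phi_w$ each term
scales by $L^{n(\beta p-1)}=\rho^n$, and two edges at a vertex can be compared by
going through the cells around it. So it suffices to treat $n=0$.

Let $e$ be the bottom side, $f=F|_e$, and $J$ the set of the $L$ letters whose
cells meet $e$. For $w\in J^k$ let $R_w=\bigcup_{i\notin J}K_{wi}$, and let $a_w$
be the mean of $F$ on $R_w$. Put
\[
  \eps_k^p=\rho^{k+1}\sum_{w\in J^k}\sum_{i\notin J}\cE(F_{wi}),
  \qquad\text{so that}\qquad \sum_k\eps_k^p\le\cE(F).
\]
The set $R_w\cup\bigcup_{j\in J}R_{wj}$ is a linked union of $(k+2)$-cells, so
\begin{equation}\label{eq:whitney}
  \rho^k\sum_{w\in J^k}\sum_{j\in J}|a_w-a_{wj}|^p\le c(\eps_k+\eps_{k+1})^p .
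\end{equation}
Let $f_k$ equal $a_w$ on $\Phi_w(e)$. Then $f_k\to f$ uniformly, and
(\ref{eq:whitney}) gives
\[
  L^{k\beta}\|f-f_k\|_{L^p(e)}\le c\sum_{l\ge0}L^{-l\beta}\eps_{k+l}.
\]
Let $s_k^p=\rho^k\sum|a_w-a_{w'}|^p$, summed over the jumps of $f_k$. On $\SC$
the set $R_w\cup R_{w'}$ is linked, so $s_k\le c\eps_k$. On $\sg$ we compare $a_w$
and $a_{w'}$ with the value of $F$ at the common endpoint, using
(\ref{eq:whitney}), and get $s_k\le c\sum_{l\ge0}\rho^{-l/p}\eps_{k+l}$. For
$0<t\le L^{-k}$,
\[
  \|f(\cdot+t)-f\|_{L^p(0,1-t)}\le2\|f-f_k\|_{L^p(e)}+L^{-k\beta}s_k .
\]
By Young's inequality for sequences,
$[f]_e^p\le c\sum_k(L^{k\beta}\|f-f_k\|_{L^p(e)}+s_k)^p\le c\,\cE(F)$.

The terms $[F]_{e,e'}$ occur only on $\SC$. Let $i$ be the letter of the corner.
The parts $3^{-k-1}\le x\le3^{-k}$ of both sides consist of edges of the seven
linked cells $K_{i^kj}$, $j\ne i$. By (\ref{eq:linked}) this range contributes at
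most $c\rho^k\sum_{j\ne i}\cE(F_{i^kj})$, and the sum over $k$ is at most
$c\,\cE(F)$.

b) Let $F^n=I_na$, with $a$ from Lemma \ref{lem:vertex}. As
$\delta^{\beta p-1}=\rho^{-n}$, we get
\[
  \cE(F^n)\le c\|f\|_{W^{\beta,p}(G_n)}^p,\qquad
  \int_{G_n}|F^n-f|^p\le cL^{-n\beta p}\|f\|_{W^{\beta,p}(G_n)}^p .
\]
Along a subsequence realizing $A$, the means of $F^n$ are bounded by Lemma
\ref{lem:measure}. Any weak limit $F$ has $\cE(F)\le cA$, and its traces are $f$
because each $T_k$ is weakly continuous. If all traces of $F$ vanish, then
$\|F_w\|_{L^p}\le c\|F_w\|$ for all $w$, so
$\|F\|_{L^p}^p\le c(N\rho)^{-n}\cE(F)\to0$.
\end{proof}

\section{Blow-ups of functions of finite energy}\label{sec:5}

Let $\Sigma$ be the space of infinite words, $x|n$ the first $n$ letters of
$x\in\Sigma$, and $[w]$ the cylinder of $w$. We regard functions on $K$ as
functions on $\Sigma$. The \emph{energy measure} of $F$ is the measure on $\Sigma$
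with $\Gamma_F[w]=\rho^{|w|}\cE(F_w)$. For a Borel set $A$, the map
$F\mapsto\Gamma_F(A)^{1/p}$ is a seminorm bounded by $\|F\|$, as one sees by
approximating $A$ by finite unions of cylinders. For $H\in X^d$ we use the
$\ell^p$ sum of the norms, and $\Gamma_H$ is the sum of the measures. The
\emph{blow-up}
\[
  \hat H_{x|n}=H_{x|n}/\|H_{x|n}\|
\]
is defined for $\Gamma_H$-almost every $x$. The renormalization operator on
functionals is $\cR Q(F)=\rho\sum_iQ(F_i)$. If $Q(tF)=|t|^pQ(F)$, then
\begin{equation}\label{eq:R}
  \cR^nQ(F)=\rho^n\sum_{|w|=n}Q(F_w)=\int Q(\hat F_{x|n})\,d\Gamma_F(x).
\end{equation}

We establish three facts: blow-ups stay in compact sets, the blow-ups of two
functions at a typical point become parallel, and the pieces of any blow-up can be
assembled into a frame. The proof of the first adapts a convexity argument from
the theory of the approximation property in reflexive spaces.

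\begin{proposition}\label{prop:tight}
For $H\in X^d$ and $\eps>0$ there is a compact set $Z\subset X^d$ such that
$\Gamma_H\{x:\hat H_{x|n}\notin Z\}\le\eps$ for all $n$.
\end{proposition}
\begin{proof}
It suffices to find, for $F\in X$ and $\eps>0$, a finite dimensional
$V\subset X$ with
\begin{equation}\label{eq:flat}
  \rho^n\sum_{|w|=n}\dist(F_w,V)^p\le\eps\qquad\text{for all }n .
\end{equation}
Indeed, Chebyshev's inequality then provides finite dimensional spaces
$V_j\subset X^d$ with $\Gamma_H\{\dist(\hat H_{x|n},V_j)>1/j\}\le2^{-j}\eps$, and
the unit vectors within distance $1/j$ of $V_j$ for every $j\ge1$ form a compact
set.

The set $\Phi_w^{-1}(\bigcup_{v\sim w}K_v)$ is one of finitely many
configurations $\tau$ of translates of $K$. Let $X_\tau$ be the space, modulo
constants, of functions on $\tau$ that lie in $\cF$ on each translate and whose
traces agree on common vertices (on $\sg$) or sides (on $\SC$). By
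(\ref{eq:linked}) it is a closed subspace of a finite power of $X$, so it is
reflexive. Write $y_0$ for the restriction of $y\in X_\tau$ to $K$. The formula
for $P_k$, with the averages taken over all $k$-cells of $\tau$ at a vertex,
defines finite rank operators $A_k:X_\tau\to X$. As in (\ref{eq:P}), they are
uniformly bounded and $A_ky\to y_0$ weakly. Moreover $(P_{n+k}F)_w=A_ky$ when
$|w|=n$ and $y$ is $F\circ\Phi_w$ on the configuration of $w$.

Let $\Omega$ be the disjoint union over $\tau$ of the weakly compact sets
\[
  \{(y,t,\ell)\in X_\tau\times\dR\times X^*:\ \|y\|\le1,\ \|y_0\|\le t\le1,\
  \|\ell\|\le1\}.
\]
The functions $(\ell(A_ky)-t)^+$ are continuous on $\Omega$ because $A_k$ has
finite rank. They are uniformly bounded and tend to zero pointwise, hence weakly
in $C(\Omega)$. Given $\theta>0$, Mazur's theorem gives a finite convex
combination of them, with weights $t_k$, that is at most $\theta$ everywhere.
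Thus
\[
  \Big\|\sum t_kA_ky\Big\|\le\|y_0\|+\theta\|y\|
  \qquad\text{for all $\tau$ and all }y\in X_\tau .
\]
Put $F^n=\sum t_kP_{n+k}F$. Summing over the $n$-cells by Minkowski's inequality
gives $\|F^n\|\le(1+c\theta)\|F\|$, with $c$ independent of $\theta$. Also
$F^n\to F$ weakly, so $\liminf\|F^n+F\|\ge2\|F\|$. If $\theta$ is small, uniform
convexity yields $\cE(F^n-F)\le\eps$ for all large $n$. Every $(F^n)_w$ lies in
the span $V$ of the ranges of the finitely many operators $A_k$ that occur. This
is (\ref{eq:flat}) for large $n$, and we enlarge $V$ to include the remaining
$F_w$.
\end{proof}

By Fatou's lemma we have the following consequence. \emph{If $\Gamma_H(A)>0$,
then for any infinite set of levels $n$ there is an $x\in A$ for which
$\hat H_{x|n}$ has a norm convergent subsequence along those levels.} By the
martingale convergence theorem we may also require $x$ to be a density point of
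$A$, meaning $\Gamma_H([x|n]\setminus A)/\Gamma_H[x|n]\to0$.

A first application is that no energy sits on the boundary. Let
\[
  \Delta_k(F)=\rho^k\sum_{|w|=k,\ K_w\cap\partial K\ne\emptyset}\cE(F_w).
\]

\begin{lemma}\label{lem:boundary}
$\Delta_k(F)\to0$ for every $F\in X$.
\end{lemma}
\begin{proof}
In the notation of the proof of Theorem \ref{thm:trace}, it suffices by symmetry
to show $\Gamma_F(J^\dN)=0$. Otherwise, blowing up at a density point of $J^\dN$
gives a limit $h$ with $\|h\|=1$ and $\Gamma_h(\Sigma\setminus J^\dN)=0$. By
(\ref{eq:linked}), $h$ is constant on each set $R_w\cup\bigcup_jR_{wj}$. So it is
constant on $\bigcup_wR_w$, which has full $\mu$ measure, a contradiction.
\end{proof}

For the second fact we use Hino's strategy \cite{H1}: blow up to a pair of
harmonic functions with proportional energy measures, and integrate by parts to
see that the image measure in the plane is absolutely continuous.

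\begin{proposition}\label{prop:rank}
Let $H\in X^2$. For $\Gamma_H$-almost every $x$ there is a nonzero
$\xi\in\dR^2$ with $\|\xi\cdot\hat H_{x|n}\|\to0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a rigid pair.} The quotient
$\|\xi\cdot\hat H_{x|n}\|^p=\Gamma_{\xi\cdot H}[x|n]/\Gamma_H[x|n]$ is a bounded
martingale. Using rational $\xi$ and equicontinuity, we see that almost everywhere
$\|\xi\cdot\hat H_{x|n}\|$ converges for all $\xi$ to a seminorm $M_x(\xi)$, and
$M_x(\xi)^p$ is the density of $\Gamma_{\xi\cdot H}$ with respect to $\Gamma_H$.
Suppose that $M_x$ is a norm on a set of positive measure.

Let $\cC_0$ consist of the functions in $\cC$ that vanish on $\partial K$, and let
\[
  D(F)=\cE(F)-\inf_{\varphi\in\cC_0}\cE(F+\varphi).
\]
This is nonnegative, continuous and $p$-homogeneous. We claim $\cR^nD(F)\to0$. For
$|w|=n$ choose $\varphi^w\in\cC_0$ with
$\cE(F_w+\varphi^w)\le\cE(F_w)-\frac12D(F_w)$, so that
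$\|\varphi^w\|\le2\|F_w\|$. These functions glue to $\varphi^n\in\cC$ with
$\|\varphi^n\|\le2\|F\|$, and $\|\varphi^n\|_{L^p}^p\le c(N\rho)^{-n}\cE(F)$ by
Lemma \ref{lem:measure}. So $\varphi^n\to0$ weakly, and the claim follows from
\[
  \cE(F)\le\liminf\cE(F+\varphi^n)\le\cE(F)-\tfrac12\limsup\cR^nD(F).
\]

Hence, along a sequence of levels, $D(\xi\cdot\hat H_{x|n})\to0$ almost everywhere
for all rational $\xi$. Choose such an $x$ at which $M=M_x$ is a norm, which is a
Lebesgue point (with respect to cylinders) of the densities for rational $\xi$,
and at which a further subsequence of blow-ups converges. Call the limit $H$ from
now on. Then $\|H\|=1$, and
\begin{equation}\label{eq:rigid}
  \|\xi\cdot H_w\|=M(\xi)\|H_w\|,\qquad D(\xi\cdot H)=0
  \qquad\text{for all $\xi$ and $w$.}
\end{equation}
We show that this is impossible.

\emph{Step 2: the image measure.} By Lemma \ref{lem:boundary} there is a cell
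$K_v$ disjoint from $\partial K$ on which $H$ is not constant. Put $h=H_v$, and
choose $\psi\in\cC_0$ with $0\le\psi\le1$ and $\psi=1$ on $K_v$. Take
$U^j\in\cC^2$ converging to $H$ in $X^2$ and in $L^p$, with $U^j=H$ if $\rho>1$.
Let $\omega$ be a vague limit of a subsequence of the images of $\psi^p\Gamma_H$
under $U^j$. It is a finite measure on $\dR^2$. We claim that for
$\phi\in C_c^1(\dR^2)$
\begin{align}
  \cE(\phi(h))&\le c\int|\nabla\phi|^p\,d\omega,\label{eq:chain}\\
  \Big|\int\nabla\phi\,d\omega\Big|
    &\le c\Big(\int|\phi|^{p'}d\omega\Big)^{1/p'}.\label{eq:parts}
\end{align}

Pick a point $z_w$ in each cell. For $\chi\in C^1(\dR^d)$ and $U\in\cC^d$,
Proposition \ref{prop:known} d) gives the chain rule
\[
  \|\chi(U)_w-\nabla\chi(U(z_w))\cdot U_w\|\le o(1)\|U_w\|
  \qquad\text{uniformly as }|w|\to\infty .
\]
Let $U=U^j$. Summing over the small cells in $K_v$ we get
\[
  \cE(\phi(U_v))\le c\int\psi^p|\nabla\phi(U)|^p\,d\Gamma_H+c_\phi\|U-H\|^p ,
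\]
and (\ref{eq:chain}) follows by lower semicontinuity as $j\to\infty$.

Next let $\varphi=\psi^p\phi(U)\in\cC_0$, and let $\zeta_w$ be the value of
$\psi^p\nabla\phi(U)$ at $z_w$. By the chain rule,
$r_w=\|\varphi_w-\zeta_w\cdot H_w\|$ satisfies
\[
  r_w\le p\big(\psi^{p-1}|\phi(U)|\big)(z_w)\|\psi_w\|+c_\phi\|U_w-H_w\|
     +o(1)(\|U_w\|+\|\psi_w\|).
\]
By (\ref{eq:rigid}), for all real $t$,
\[
  \cE(\xi\cdot H)\le\cE(\xi\cdot H+t\varphi)
  \le\rho^n\sum_{|w|=n}\big(M(\xi+t\zeta_w)\|H_w\|+|t|r_w\big)^p,
\]
with equality at $t=0$. If $M$ is differentiable at $\xi$, the two one-sided
derivatives at $t=0$ give
\[
  \Big|\rho^n\sum_{|w|=n}\nabla M(\xi)\cdot\zeta_w\,\|H_w\|^p\Big|
  \le\rho^n\sum_{|w|=n}r_w\|H_w\|^{p-1}.
\]
Apply H\"older's inequality, let $n\to\infty$, and then let $j\to\infty$. This
gives
$|\nabla M(\xi)\cdot\int\nabla\phi\,d\omega|\le
p\|\psi\|(\int|\phi|^{p'}d\omega)^{1/p'}$. Since $M$ is a norm, its gradients span
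$\dR^2$, and (\ref{eq:parts}) follows.

By (\ref{eq:parts}), the distributional gradient of $\omega$ is $\mathbf b\,\omega$
for a vector field $\mathbf b\in L^p(\omega)$. This is a finite measure, so
$\omega$ is given by a function of bounded variation. In particular $\omega$ is
absolutely continuous, and by mollification (\ref{eq:chain}) extends to Lipschitz
$\phi$ of compact support.

\emph{Step 3: the case $\rho>1$.} Now $\omega$ is supported on $H(K)$, which is
covered by discs of radii $c\|H_w\|$, $|w|=n$. The sum $\sum\|H_w\|^2$ is at most
$\rho^{-2n/p}$ if $p\le2$. If $p>2$ it is at most
$N^n(N\rho)^{-2n/p}\le(N/L^2)^n$, by H\"older's inequality and (\ref{eq:rho}). So
$H(K)$ has zero area and $\omega=0$. Then (\ref{eq:chain}) makes $h$ constant, a
contradiction.

\emph{Step 4: the case $\rho\le1$.} Here $K=\SC$, and by (\ref{eq:rho}) we have
$\rho=3^{-\alpha}$ with $0\le\alpha<2-p$. Fix $\alpha<a<b<2-p$, and let
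$\sigma=|\mathbf b|^p\omega$, a finite absolutely continuous measure. For
$y\in\dR^2$ and $s>0$ put $r(z)=(s^2+|z-y|^2)^{1/2}$. The field $(z-y)r^{-p-b}$ has
length at most $r^{1-p-b}$ and divergence at least $(2-p-b)r^{-p-b}$. Integrating
by parts and using H\"older's inequality, we obtain the Hardy inequality
$\int r^{-p-b}d\omega\le c\int r^{-b}d\sigma$. Splitting the last integral into
dyadic annuli,
\begin{equation}\label{eq:hardy}
  \sigma(B(y,t))\le\Theta t^a\ \text{ for all }t\ge s
  \quad\Longrightarrow\quad s^{-p}\omega(B(y,6s))\le c\,\Theta s^a .
\end{equation}

Let $\lambda$ be the image of $\mu$ under $h$. It is not a point mass. We claim
that $\lambda$ is carried by the set
\[
  E=\{y:\ \sup_{t>0}t^{-a}\sigma(B(y,t))=\infty\}.
\]
For $\mu$-almost every point, with address $x$, the nonnegative martingale
$8^n\Gamma_h[x|n]$ is bounded and $\bar h_{x|n}\to y=h(x)$. By (\ref{eq:rho}) we
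then have $\|h_{x|n}\|=O(3^{-n})$, and telescoping gives
$\int|h_{x|n}-y|\,d\mu=O(3^{-n})$. Let $s=n3^{-n}$, and let $f=\phi(h)$, where
$0\le\phi\le1$, $\phi=1$ on $B(y,s)$, $\phi=0$ off $B(y,2s)$, and
$|\nabla\phi|\le1/s$. As $n\to\infty$ we have $\bar f_{x|n}\to1$, while
$\bar f\to\lambda\{y\}<1$. On the other hand
\[
  |\bar f_{x|n}-\bar f|\le c\sum_{k<n}\|f_{x|k}\|\le cn\,3^{n\alpha/p}\|f\| .
\]
So $\cE(f)\ge c\,n^{-p}3^{-n\alpha}$ for large $n$. If $y\notin E$, then
(\ref{eq:chain}) and (\ref{eq:hardy}) give $\cE(f)=O(n^a3^{-na})$, which is
impossible since $a>\alpha$. This proves the claim.

Choose a compact $Z\subset E$ with $0<\lambda(Z)<1$, and let $\Theta$ be large. For
$y\in Z$ take the largest $s$ with $\sigma(B(y,s))\ge\Theta s^a$. It satisfies
$s^a\le\sigma(\dR^2)/\Theta\le1$. From these balls select finitely many disjoint
ones $B_i$, of radii $s_i$, whose triples cover $Z$. Let $\phi_\Theta$ be the
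maximum of the radial piecewise linear functions equal to $1$ on $3B_i$ and $0$
off $6B_i$. By (\ref{eq:chain}) and (\ref{eq:hardy}),
\[
  \cE(\phi_\Theta(h))\le c\sum_is_i^{-p}\omega(6B_i)\le c\sum_i\Theta s_i^a
  \le c\,\sigma\Big(\bigcup B_i\Big).
\]
The area of $\bigcup B_i$ is at most $c\sum s_i^a\le c/\Theta$, so the right side
tends to zero as $\Theta\to\infty$. But $\phi_\Theta\to1_Z$ pointwise. By the
Poincar\'e inequality $1_Z(h)$ is constant, contradicting $0<\lambda(Z)<1$.
\end{proof}

The third fact rests on reflecting a crossing, in the spirit of Barlow and Bass
\cite{BB}.

\begin{proposition}\label{prop:frame}
For each $\gamma>0$ there are $k$ and $c$ with the following property. If
$h\in\cC$, $\|h\|=1$ and $\|h-\bar h\|_{L^p}\ge\gamma$, then there is a frame
$\eta$ with $|\eta_q|\le c$ and
\begin{equation}\label{eq:dom}
  \Gamma_{\eta_q}\le c\sum_{|w|=k}\sum_{g\in\cG}\Gamma_{h_w\circ g}.
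\end{equation}
\end{proposition}
\begin{proof}
Let $U:K\to\dR^d$ have the components $h_w\circ g$, for $|w|=k$ and $g\in\cG$, and
give $\dR^d$ the $\ell^1$ norm. A \emph{crossing} is a compact connected set
$C\subset K$ that meets $Y_0$ and $Y_1$. We first bound $\diam U(C)$ from below.

The set $C^*=\bigcup_ggC$ is connected. On $\sg$ this is clear, and on $\SC$ it
holds because a horizontal and a vertical crossing of a square must meet. It is
symmetric, and it meets all corners of $\sg$ or all sides of $\SC$. So its copies
in linked neighbors meet, and $\bigcup_{|w|=k}\Phi_wC^*$ is connected. The
oscillation of $h$ on this set is therefore at most $d\diam U(C)$. Since $C$
projects onto the bottom side, it carries a probability measure $\lambda$ that
projects to Lebesgue measure, and then $\lambda(K_v)\le L^{-|v|}$ for all $v$. By
Lemma \ref{lem:measure}, each $\Phi_wC$ contains a point where
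$|h-\bar h_w|\le c\|h_w\|$. With the Poincar\'e inequality on each cell this gives
\[
  \gamma\le\|h-\bar h\|_{L^p}\le c(N\rho)^{-k/p}+2d\diam U(C).
\]
Fix $k$ so that the first term is at most $\gamma/2$. Then
$\diam U(C)\ge2\theta$ for every crossing, where $\theta=\gamma/(8d)$.

Let $u_l(z)$ be the infimum of $\sum|U(z_i)-U(z_{i-1})|$ over the finite chains
from $Y_0$ to $z$ in which consecutive points lie in a common $l$-cell. For some
$l$ we have $u_l\ge\theta$ on $Y_1$. Otherwise a Hausdorff limit of such chains,
as $l\to\infty$, would be a crossing with $\diam U(C)\le\theta$. For this $l$ the
function $u=\min(1,u_l/\theta)$ satisfies (\ref{eq:u}), and
\[
  |u(z)-u(z')|\le\theta^{-1}|U(z)-U(z')|\qquad
  \text{whenever $z,z'$ lie in one $l$-cell.}
\]
So $u$ is continuous, and $u\in\cC$ by Proposition \ref{prop:known} b) and d). Let
$\eta$ be the frame produced by $u$. Since $\cG$ permutes the components of $U$,
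each $\eta_q$ satisfies the last estimate with a larger constant, independent of
$l$. Applying Proposition \ref{prop:known} d) on every cell of level at least $l$
gives (\ref{eq:dom}).
\end{proof}

\section{The graph paper identity on fractals}\label{sec:6}

Let $\cQ$ be the class of continuous functionals $Q:X\to\dR$ such that
\[
  Q(tF)=|t|^pQ(F)\ \ (t\in\dR),\qquad Q(F\circ g)=Q(F)\ \ (g\in\cG),\qquad
  |Q|\le c\,\cE .
\]
No convexity, locality or Markov property is assumed.

\begin{theorem}\label{thm:mix}
There is a probability measure $\pi$ on the unit sphere of $X$ such that for all
$Q\in\cQ$ and $F\in X$,
\begin{equation}\label{eq:mix}
  \lim_{n\to\infty}\rho^n\sum_{|w|=n}Q(F\circ\Phi_w)=\pi(Q)\,\cE(F),
  \qquad\text{where }\pi(Q)=\int Q\,d\pi .
\end{equation}
\end{theorem}
\begin{proof}
Assume first that
\begin{equation}\label{eq:lip}
  |Q(F)-Q(F')|\le c\|F-F'\|\,(\|F\|+\|F'\|)^{p-1}.
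\end{equation}
By H\"older's inequality all the $\cR^nQ$ satisfy (\ref{eq:lip}) with the same
constant. Since $X$ is separable, there is a sequence $l_i\to\infty$ along which
$\cR^{l_i-j}Q$ converges pointwise for every $j\ge0$. The limits $Q_j\in\cQ$
satisfy (\ref{eq:lip}) and $Q_j=\cR Q_{j+1}$. We show that $Q_0$ is a multiple of
$\cE$.

The sequence $Q_{j+n}(\hat F_{x|n})$ is a bounded martingale for $\Gamma_F$. Its
limit $a_j^F(x)$ satisfies $Q_j(F)=\int a_j^F\,d\Gamma_F$. Apply Proposition
\ref{prop:rank} to a pair $(F,F')$. At almost every point where both $\Gamma_F$
and $\Gamma_{F'}$ have positive density with respect to their sum, it gives
$\min_\pm\|\hat F_{x|n}\pm\hat F'_{x|n}\|\to0$. So $a_j^F=a_j^{F'}$ there, by
(\ref{eq:lip}). If $F^1,F^2,\dots$ is dense in the unit sphere, then every
$\Gamma_F$ is absolutely continuous with respect to $\sum2^{-i}\Gamma_{F^i}$. We
can therefore patch the $a_j^{F^i}$ into one Borel function $a_j$ such that, for
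every $F$, we have $a_j^F=a_j$ almost everywhere for $\Gamma_F$.

Fix $t\in\dR$, and consider the bounded seminorms
\[
  S_j(F)=\Gamma_F\{a_j>t\}^{1/p}.
\]
The definition of $a_j^F$ gives $a_j^F(ix)=a_{j+1}^{F_i}(x)$, so
$S_j^p=\cR S_{j+1}^p$. The symmetry of the $Q_j$ gives $S_j(F\circ g)=S_j(F)$. We
claim that either $S_0^p=\cE$ or $S_0=0$.

Suppose $S_0(F)<\|F\|$ for some $F$, which by density we may take in $\cC$. Then
$\Gamma_F\{a_0\le t\}>0$. Blowing up at a density point of this set, we find
continuous functions $h^i=\hat F_{x|n_i}$, with $n_i\to\infty$, that converge in
$X$ and satisfy $S_{n_i}(h^i)\to0$. Their limit has norm one, so
$\|h^i-\bar h^i\|_{L^p}$ is bounded below. Proposition \ref{prop:frame} gives a
fixed $k$ and frames $\eta^i$, bounded in norm and uniformly bounded, with
\[
  S_{n_i+k}(\eta^i_q)^p\le c\sum_{|w|=k}\sum_gS_{n_i+k}(h^i_w\circ g)^p
  \le c\,S_{n_i}(h^i)^p\to0 .
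\]
Now let $F'\in\cF$ be arbitrary, and form $P_{n_i+k}F'$ with the frame $\eta^i$.
By (\ref{eq:P}) these functions converge weakly to $F'$. By (\ref{eq:interp}) and
the identity $S_0^p=\cR^nS_n^p$,
\[
  S_0(P_{n_i+k}F')\le c\max_qS_{n_i+k}(\eta_q^i)\,\|F'\|\to0 .
\]
Weak lower semicontinuity gives $S_0(F')=0$, which proves the claim. As $t$ was
arbitrary, there is a number $\alpha$ such that $a_0=\alpha$ almost everywhere for
every $\Gamma_F$. Hence $Q_0=\alpha\cE$.

We have shown that $\cR^{l_i}Q\to\alpha\cE$ pointwise. By (\ref{eq:lip}) the
convergence is bounded on the unit sphere and uniform on compact sets. Since
$\cR\cE=\cE$,
\[
  \cR^{l_i+n}Q(F)-\alpha\cE(F)
  =\int(\cR^{l_i}Q-\alpha\cE)(\hat F_{x|n})\,d\Gamma_F(x).
\]
By Proposition \ref{prop:tight} this tends to zero as $i\to\infty$, uniformly in
$n$. So the full sequence $\cR^nQ(F)$ converges to $\alpha\cE(F)$.

Finally let $\|F\|=1$, and let $\pi_n$ be the law of $\pm\hat F_{x|n}\circ g$,
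where $x$ has law $\Gamma_F$, and the sign and $g$ are independent and uniform.
These laws are tight by Proposition \ref{prop:tight}. A bounded Lipschitz function
on the sphere, once symmetrized and extended homogeneously, satisfies
(\ref{eq:lip}). So its integrals against $\pi_n$ converge, to a limit independent
of $F$. By Prokhorov's theorem $\pi_n$ converges weakly to a probability measure
$\pi$ independent of $F$. In view of (\ref{eq:R}), this is (\ref{eq:mix}).
\end{proof}

In particular, every $Q\in\cQ$ with $\cR Q=Q$ is a multiple of $\cE$. On $\SC$
this recovers the uniqueness theorem of \cite{Y} among energies comparable to
$\cE$, and it gives the same conclusion on $\sg$.

The graph paper norms are not exactly of the form $\cR^nQ$, because some of their
terms are shared between cells. The next lemma disposes of these.

\begin{lemma}\label{lem:almost}
Suppose $E_n\in\cQ$ and $|E_{n+k}-\cR^nE_k|\le c\,\cR^n\Delta_k$ for all
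$n,k\ge1$. Then $\kappa=\lim\pi(E_k)$ exists, and $E_n(F)\to\kappa\,\cE(F)$ for
every $F\in X$.
\end{lemma}
\begin{proof}
Since $\Delta_k\in\cQ$, Theorem \ref{thm:mix} gives
\[
  \limsup_{n\to\infty}|E_n(F)-\pi(E_k)\cE(F)|\le c\,\pi(\Delta_k)\cE(F).
\]
By Lemma \ref{lem:boundary} and dominated convergence, $\pi(\Delta_k)\to0$. Both
assertions follow.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be $\sg$ or $\SC$, let $1<p<\infty$, and let
$\beta=\frac1p+\frac{\log\rho}{p\log L}$. There is a constant $0<\kappa<\infty$
for which the following hold.

a) For every $F\in\cF$,
\[
  \lim_{n\to\infty}\|T_nF\|_{W^{\beta,p}(G_n)}^p=\kappa\,\cE(F).
\]

b) For every function $f$ on $\bigcup G_n$, the limit of
$\|f\|_{W^{\beta,p}(G_n)}^p$ exists in $[0,\infty]$. It is finite if and only if
$f$ is the trace of some $F\in\cF$, and then $F$ is unique.
\end{theorem}
\begin{proof}
Let $E_n(F)=\|T_nF\|_{W^{\beta,p}(G_n)}^p$. By Theorem \ref{thm:trace} a),
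$E_n\in\cQ$. By scaling, $\cR^nE_k(F)$ is the sum over the $n$-cells of those
terms of $E_{n+k}(F)$ whose edges lie in the cell. So a term is counted exactly
once unless its edge, or its vertex, lies in more than one $n$-cell. In that case
each $(n+k)$-cell containing this edge or vertex touches the boundary of its own
$n$-cell. The local bound in Theorem \ref{thm:trace} a) now gives the hypothesis
of Lemma \ref{lem:almost}. This proves a), and $\kappa>0$ because
$\cE(F)\le c\liminf E_n(F)$ by Theorem \ref{thm:trace} b). Part b) follows from a)
and Theorem \ref{thm:trace} b).
\end{proof}

The same argument applies to two other standard approximations of the energy.

\begin{theorem}\label{thm:bbm}
There are constants $0<\kappa_1,\kappa_2<\infty$ such that for every $F\in\cF$:

a) $\displaystyle\lim_{n\to\infty}\rho^n\sum_{|v|=|w|=n,\ v\sim w}
|\bar F_v-\bar F_w|^p=\kappa_1\cE(F)$.

b) $\displaystyle\lim_{\eps\downarrow0}\ \eps\iint
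\frac{|F(z)-F(z')|^p}{|z-z'|^{\gamma-\eps}}\,d\mu(z)d\mu(z')=\kappa_2\cE(F)$,
where $L^\gamma=N^2\rho$.
\end{theorem}
\begin{proof}
a) Let $E_n(F)$ be the expression under the limit. Then $E_{n+k}-\cR^nE_k$ is the
contribution of the pairs of $(n+k)$-cells that lie in different $n$-cells.
Applying (\ref{eq:linked}) to the cells around a common vertex shows that
$E_n\in\cQ$ and verifies the hypothesis of Lemma \ref{lem:almost}. The constant is
positive because $\cE(P_nF)\le cE_n(F)$ and $P_nF\to F$ weakly.

b) Let $E_n'(F)$ be the integral of $|F(z)-F(z')|^p|z-z'|^{-\gamma}$ over
$L^{-n-1}\le2|z-z'|<L^{-n}$. Two such points lie in intersecting $n$-cells, and
the choice of $\gamma$ makes $\cR^nE_k'$ the part of $E_{n+k}'$ where both points
lie in one $n$-cell. So (\ref{eq:linked}) and Lemma \ref{lem:almost} give
$E_n'(F)\to\kappa'\cE(F)$. Jensen's inequality gives
$E_{n+3}\le c\sum_{j\ge0}L^{-j\gamma}E_{n+j}'$, so $\kappa'>0$ by a). The
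expression in b) equals
\[
  (1+O(\eps))\,\eps\sum_{n\ge0}L^{-n\eps}E_n'(F)+O(\eps),
\]
which tends to $\kappa'\cE(F)/\log L$.
\end{proof}

Two questions remain. Our proof gives neither a numerical value for $\kappa$ nor
a rate of convergence. Also, we used the full symmetry of $Q$ when we reflected a
crossing, and we have not determined whether Theorem \ref{thm:mix} holds without
it. For $p=2$, the uniqueness theorem of \cite{CCQ} suggests that on the carpet
the two coordinate reflections should be enough.

\end{document}
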